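\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A short proof that polyhedral subspaces of $L_p$ embed in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yaskin proved that an $n$-dimensional polyhedral normed space that embeds in $L_p$ for some $3-n<p<1$ also embeds in $L_1$. We give a short proof, the same for all $p$: rescale two coordinates by $\eps^2$ and $\eps$, and let $\eps\to0$ from the right and from the left. The method also shows that the unit ball need not be assumed convex.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be an origin-symmetric star body with Minkowski functional $N=\|\cdot\|_K$. Write $K\in\mathcal I_p$ if $(\R^n,N)$ embeds isometrically in $L_p$. For $-n<p<0$ this is meant in the sense of \cite{K99}, and for $p=0$ in the sense of \cite{KKYY}. We give a new proof of the following theorem.

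\begin{theorem}[Yaskin \cite{Y}]\label{main}
Let $n\ge3$ and $3-n<p<1$. If an origin-symmetric full-dimensional convex polytope $K\subset\R^n$ belongs to $\mathcal I_p$, then $K^\circ$ is a zonotope, and hence $K\in\mathcal I_1$.
\end{theorem}

\subsection*{Known results}
The converse inclusion $\mathcal I_1\subset\mathcal I_p$ holds for all $-n<p<1$ \cite{BDK,K99,KKYY}. For general convex bodies it is strict \cite{K96,KK}. The range in Theorem~\ref{main} is sharp: the cube is not in $\mathcal I_1$, but it is in $\mathcal I_{3-n}$ \cite{K99,KKYY}.

The only earlier proof of Theorem~\ref{main} that I know of is Yaskin's. It computes the distributional Hessian of $N^p$ by the divergence theorem on each normal cone of $K^\circ$. A Riemann--Lebesgue argument extracts from this a positive definite function on a hyperplane, which is expressed through the fibres of a projection of $K^\circ$. A second distributional derivative and a second Riemann--Lebesgue argument show that this function has no jumps. It follows that the two-dimensional faces of $K^\circ$ are centrally symmetric.

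\subsection*{What is new}
Section~\ref{proof} replaces this two-stage argument by one anisotropic rescaling and dominated convergence. It needs no singular measures, boundary terms, oscillatory remainders or auxiliary projected polytope, and $p=0$ is not a separate case. Section~\ref{star}, which is not needed for Theorem~\ref{main}, extends the theorem to polyhedral star bodies that are not assumed convex.

Three ideas are kept from \cite{Y}: using product test functions, playing two limits against each other to get an equality from an inequality, and finishing with two-dimensional faces. Test functions that concentrate near a subspace also occur in Koldobsky's second derivative test \cite{K98}.

\subsection*{Two standard facts}
Put $\widehat\varphi(x)=\int e^{-i\langle x,\xi\rangle}\varphi(\xi)\,d\xi$, and
\[
F=N^p/p\quad(p\ne0),\qquad F=\log N\quad(p=0).
\]
We quote two facts, both of which are also quoted in \cite{Y}.

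\smallskip\noindent
(A) \emph{If $-n<p<1$ and $K\in\mathcal I_p$, then}
\begin{equation}\label{pos}
\int_{\R^n}F(x)\,\widehat\varphi(x)\,dx\le0
\qquad\text{for all }0\le\varphi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
This is the easy direction of the Fourier description of $\mathcal I_p$. See \cite[Chapter~6]{Kbook} for $p>0$, \cite[Theorem~1]{K99} for $p<0$, and \cite[Theorem~3.1]{KKYY} for $p=0$.

\smallskip\noindent
(B) \emph{A convex polytope whose two-dimensional faces are all centrally symmetric is a zonotope} \cite[Theorem~3.5.2]{S}.

\smallskip
Inequality \eqref{pos} remains true when $F$ is replaced by $F\circ T$ with $T$ linear and invertible, because
$\int (F\circ T)\,\widehat\varphi=\int F\,\widehat{\varphi\circ T^*}$.

\section{Proof of Theorem \ref{main}}\label{proof}

Write points of $\R^n$ as $(t,s,y)\in\R\times\R\times\R^{n-2}$, and let $\partial_1$ denote the ordinary partial derivative in the first coordinate.

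\begin{lemma}
Let $n\ge3$ and $3-n<p<1$. Assume that $N$ is Lipschitz and that \eqref{pos} holds. Suppose there are bounded measurable functions $a_{++},a_{-+},a_{+-},a_{--}$ on $\R^{n-2}$ such that, for almost every $y$ and all $t,s\ne0$,
\begin{equation}\label{four}
\lim_{\eps\downarrow0}\,(\partial_1N)(\eps^2t,\eps s,y)=a_{\sgn t,\,\sgn s}(y).
\end{equation}
Then $a_{++}-a_{-+}=a_{+-}-a_{--}$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $0\le\chi\in C_c^\infty((0,\infty))$ with $\int\chi=1$, and put $u=\widehat\chi$. Then $u$ is a Schwartz function with $u(0)=1$, so
\begin{equation}\label{half}
\int_0^\infty u'=-1,\qquad \int_{-\infty}^0u'=1.
\end{equation}
Let $0\le\psi\in C_c^\infty(\R^{n-2})$. The function
$\varphi(\tau,\sigma,\eta)=\tau^2\chi(\tau)\,\sigma\chi(\sigma)\,\psi(\eta)$
is non-negative and supported away from the origin, and
$\widehat\varphi(t,s,y)=-i\,u''(t)\,u'(s)\,\widehat\psi(y)$.
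Apply \eqref{pos} to $F(\eps^2t,\eps s,y)$, which is Lipschitz in $t$ when $y\neq0$. Integrating by parts in $t$ and dividing by $\eps^2$, we get
\[
I(\eps):=i\int(\partial_1F)(\eps^2t,\eps s,y)\,u'(t)\,u'(s)\,\widehat\psi(y)\,dt\,ds\,dy\le0
\qquad\text{for every real }\eps\ne0 .
\]

Since $N(t,s,y)\ge c|y|$ and $p<1$, we have
\[
|\partial_1F|=N^{p-1}|\partial_1N|\le C|y|^{p-1}.
\]
This bound is locally integrable on $\R^{n-2}$ exactly because $p>3-n$. The other factors are Schwartz functions, so dominated convergence applies as $\eps\to0$. By \eqref{half}, the integral of $u'(t)u'(s)$ over a quadrant is the sign of $ts$ there. Thus \eqref{four} gives
\[
\lim_{\eps\downarrow0}I(\eps)=i\int D\,\widehat\psi,
\qquad\text{where}\quad
D(y)=(a_{++}-a_{-+}-a_{+-}+a_{--})(y)\,N(0,0,y)^{p-1}.
\]
Changing the sign of $\eps$ preserves $\eps^2t$ and reverses $\eps s$. This flips the second index of each $a_{\pm\pm}$, so
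\[
\lim_{\eps\uparrow0}I(\eps)=-i\int D\,\widehat\psi .
\]
Both limits are $\le0$. Hence $\int D\,\widehat\psi=0$.

The non-negative $\psi$ span $C_c^\infty(\R^{n-2})$, which is dense in the Schwartz space. So the tempered function $D$ has Fourier transform zero, and $D=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be a two-dimensional face of $K^\circ$ and let $e$ be an edge of $Q$. Choose orthonormal coordinates in which $Q$ is parallel to the $(t,s)$-plane and $e$ is parallel to the $t$-axis. With $v=(v_1,v_2,v')$ running over the vertices of $K^\circ$, we have
\[
N(\eps^2t,\eps s,y)=\max_v\,\bigl(\langle v',y\rangle+\eps s v_2+\eps^2t v_1\bigr).
\]
Fix $y$ and $t,s\ne0$. For all small $\eps>0$, the maximizing vertices are found by first maximizing $\langle v',y\rangle$, then $sv_2$, and then $tv_1$. They share the same first coordinate $v_1$, which depends only on $\sgn t$, $\sgn s$ and $y$. Call it $a_{\sgn t,\,\sgn s}(y)$. It is the value of $\partial_1N$ at $(\eps^2t,\eps s,y)$, so \eqref{four} holds and the Lemma applies.

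Let $U$ be the set of $y$ for which the first maximization selects exactly the vertices of $Q$. It is non-empty, since a linear functional exposing $Q$ is constant on $Q$ and so has the form $(0,0,y)$. It is open, since the vertices of $Q$ all have the same $v'$, so that $U$ is defined by finitely many strict inequalities.

For $y\in U$, the number $a_{++}-a_{-+}$ is the length of the top side of $Q$ (where the second coordinate is largest), and $a_{+-}-a_{--}$ is the length of the bottom side. Here a side consisting of one vertex has length $0$. By the Lemma the two lengths are equal, and one of the two sides is $e$.

So every edge of $Q$ has an opposite parallel edge of the same length. The polygons $Q$ and $-Q$ therefore have the same edge vectors in the same cyclic order, and $Q$ is centrally symmetric. By (B), $K^\circ$ is a zonotope. Being origin-symmetric, it has the form $\sum_{j=1}^m[-w_j,w_j]$. Then $N(x)=\sum_j|\langle w_j,x\rangle|$, so $(\R^n,N)$ embeds in $\ell_1^m$.
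\end{proof}

\section{A complement: convexity is automatic}\label{star}

Call an origin-symmetric star body \emph{polyhedral} if there are distinct hyperplanes $H_j=g_j^\perp$, with $|g_j|=1$ and $1\le j\le m$, such that $N$ is linear on each \emph{chamber}, that is, on each component of $\R^n\setminus\bigcup_jH_j$. Such an $N$ is Lipschitz, but need not be convex. Origin-symmetric full-dimensional convex polytopes are polyhedral, so the next result contains Theorem~\ref{main}. Its proof does not use (B).

\begin{theorem}\label{nonconvex}
Let $n\ge3$ and $3-n<p<1$. If a polyhedral star body $K\subset\R^n$ belongs to $\mathcal I_p$, then $N(x)=\sum_jc_j|\langle g_j,x\rangle|$ with all $c_j\ge0$. In particular, $K$ is convex and is the polar of a zonotope.
\end{theorem}

\begin{proof}
Fix $j$, and call the components of $H_j\setminus\bigcup_{k\ne j}H_k$ \emph{cells}. A cell $C$ separates two chambers. The linear forms that give $N$ on them agree on $H_j$. So on crossing $C$ in the direction $g_j$, the form changes by $\kappa(C)\langle g_j,\cdot\rangle$ for some real $\kappa(C)$.

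\emph{The jump $\kappa(C)$ does not depend on $C$.}
A generic segment in $H_j$ crosses the subspaces $H_j\cap H_k$ one at a time. It therefore suffices to compare two cells $C_+$ and $C_-$ whose closures share a non-empty relatively open subset $U$ of some $W=H_j\cap H_k$. Choose orthonormal coordinates with $t=\langle g_j,x\rangle$, with $W=\{t=s=0\}$, and with $\pm s>0$ on $C_\pm$.

Almost every $y\in W$ lies only on those $H_l$ that contain $W$. For such $y$ and $t,s\neq0$, each $\langle g_l,(\eps^2t,\eps s,y)\rangle$ is a non-zero polynomial in $\eps$. For small $\eps>0$ it has the sign of its lowest non-zero coefficient. So $(\eps^2t,\eps s,y)$ eventually lies in a chamber that depends only on $\sgn t$, $\sgn s$ and $y$, and \eqref{four} holds. If also $y\in U$, this chamber adjoins $C_{\sgn s}$ on the side given by $\sgn t$. The Lemma then gives
\[
\kappa(C_+)=a_{++}-a_{-+}=a_{+-}-a_{--}=\kappa(C_-).
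\]

Denote the common value by $2c_j$. The function $N-\sum_jc_j|\langle g_j,\cdot\rangle|$ is given by the same linear form on any two adjacent chambers, so it is linear. It is also even, so it is zero.

\emph{Each $c_j$ is non-negative.}
Write $x=(t,z)\in\R\times H_j$ with $t=\langle g_j,x\rangle$. Let $\psi=\omega*\omega$, where $\omega\in C_c^\infty(H_j)$ is even, non-negative and non-zero. Then $\psi\geq 0$ and $\widehat\psi=\widehat\omega^{\,2}\ge0$. Take $\chi$ and $u$ as in the Lemma, and apply \eqref{pos} to $F(\eps t,z)$, $\eps>0$, with $\varphi(\tau,\zeta)=\tau^2\chi(\tau)\psi(\zeta)$. Integration by parts, dominated convergence and \eqref{half} give
\[
0\ge\lim_{\eps\downarrow0}\int(\partial_1F)(\eps t,z)\,u'(t)\,\widehat\psi(z)\,dt\,dz
=-2c_j\int_{H_j}N(0,z)^{p-1}\,\widehat\psi(z)\,dz .
\]
The last integral is positive, so $c_j\ge0$.
\end{proof}

An origin-symmetric star body is a $k$-intersection body if and only if it belongs to $\mathcal I_{-k}$ \cite{Kbook}. Hence, for $1\le k<n-3$, the polyhedral star bodies that are $k$-intersection bodies are exactly the polars of full-dimensional origin-symmetric zonotopes. In particular, there is no non-convex polyhedral intersection body in dimension $n\ge5$.

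\end{document}
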